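# An elementary proof of the structure theorem for soluble groups with no ℤ≀ℤ sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacoboni and Kropholler described the structure of finitely generated soluble groups of infinite torsion-free rank with no section isomorphic to $\mathbb Z\wr\mathbb Z$. We give a short proof of their theorem that uses no cohomology and quotes only textbook results.

## 1. Introduction

Write $h(G)$ for the torsion-free rank of a soluble group $G$, and $\tau(G)$ for its largest locally finite normal subgroup. A soluble group is *minimax* if it has a finite series with cyclic or quasicyclic factors.

Kropholler [K84] proved that a finitely generated soluble group with no section $C_p\wr\mathbb Z$ is minimax. In contrast, such a group can have infinite torsion-free rank and no section $\mathbb Z\wr\mathbb Z$ [K85], even when it is torsion-free [LM]. The main theorem of Jacoboni and Kropholler [JK, Theorem B] describes how this happens. We prove it in the following form.

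**Theorem 1.** *Let $G$ be a finitely generated soluble group with a torsion-free abelian normal subgroup $F$ of infinite rank such that $h(G/F)<\infty$. Suppose that $G$ has no subgroup isomorphic to $\mathbb Z\wr\mathbb Z$. Then $G$ has subgroups $A\le F\le K$ and $(A_j)_{j\in\mathbb N}$ such that:*

1. *$A$, $K$ and all the $A_j$ are normal;*
2. *$A$ is torsion-free abelian of infinite rank;*
3. *each $A_j$ is non-trivial of finite rank, and $A$ is the restricted direct product of the $A_j$;*
4. *$K/A$ is locally finite;*
5. *$G/K$ is virtually torsion-free and minimax;*
6. *$K/C_K(A_j)$ is finite for each $j$;*
7. *$C_A(H)$ has finite rank whenever $H\lhd G$ is a subgroup of finite index in $K$;*
8. *for each $r$, only finitely many of the $\mathbb QG$-modules $A_j\otimes\mathbb Q$ have a composition factor of dimension at most $r$.*

This contains the statement in [JK], which excludes all sections $\mathbb Z\wr\mathbb Z$ and asserts (8) for irreducible quotients ("top rank").

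**The previous proof.** The only proof I know is that of [JK]. It imports two results of Kropholler:

- a local finiteness theorem for rational modules over finitely generated soluble groups of finite torsion-free rank [K85, Lemma 3.3];
- a theorem that the cohomology of minimax groups commutes with certain direct limits [K84, Proposition 4].

**What is new.** Like [JK], we study $F\otimes\mathbb Q$ through the fixed spaces of finite-index subgroups of $K$, and we use Mal'cev's theorem for (8). The steps are simplified as follows.

| Step | In [JK] | Here |
|---|---|---|
| Fixed spaces are finite-dimensional | [K84], comparison of spectral sequences, splitting of an extension | Roots in a nilpotent group (§3) |
| Direct decomposition | Zorn's lemma and Clifford theory | Maschke's theorem along a chain of fixed spaces (§4) |
| Part (8) | Reduction through nilpotent-by-abelian groups to the metabelian case | Direct consequence of the first step (§4) |
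| Local finiteness | Quoted from [K85] | Proved from the definitions (§5) |

The last step gives more than the result quoted in [JK], since it needs no hypothesis on the rank or the field. Call a module *locally finite* if it is a union of finite-dimensional submodules.

**Theorem 2.** *Let $G$ be a finitely generated soluble group and $k$ a field. A $kG$-module that is locally finite over every cyclic subgroup of $G$ is locally finite over $G$.*

A reader who accepts [K85, Lemma 3.3], as [JK] does, needs only §§2–4 for Theorem 1. For completeness, §6 deduces the other theorem of [JK].

## 2. Conventions and standard facts

Groups act on the right, and $x^g=g^{-1}xg$. We use the following textbook facts; see [LR] and [R].

**(S1)** If $Q$ is finitely generated soluble and $h(Q)<\infty$, then $Q/\tau(Q)$ is minimax, virtually torsion-free, nilpotent-by-polycyclic and residually finite (Mal'cev, Robinson; see [LR, Chapter 5]).

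**(S2)** A periodic subgroup of $\mathrm{GL}_n(\mathbb Q)$ is finite (Schur). A soluble subgroup of $\mathrm{GL}_n(\mathbb C)$ has a triangularizable subgroup whose index is bounded in terms of $n$ (Mal'cev).

**(S3)** In a nilpotent group, the elements having a positive power in a given subgroup form a subgroup.

**(S4)** A centre-by-finite group has finite derived subgroup (Schur).

**(S5)** Polycyclic groups are finitely presented. Hence, in a finitely generated group, a normal subgroup with polycyclic quotient is the normal closure of a finite set.

Let $V$ be a locally finite $\mathbb QG$-module, and suppose that $N\lhd G$ acts as a periodic group on each finite-dimensional submodule. By (S2) these periodic groups are finite. Maschke's theorem, applied to each such submodule, gives a decomposition of $G$-modules
$$V=V^N\oplus[V,N],\tag{M}$$
where $V^N$ is the fixed space of $N$.

If $A\lhd G$ is torsion-free abelian, we regard it as a subgroup of $V=A\otimes\mathbb Q$. To *factor out* a submodule $U\le V$ is to pass to $G/(A\cap U)$, keeping the same names for the images of subgroups. This keeps $A$ torsion-free, replaces $V$ by $V/U$, and does not change $G/A$.

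## 3. A criterion for finite dimension

**Proposition 3.** *Let $A\le P$ be normal subgroups of a finitely generated group $G$. Suppose that $A$ is torsion-free abelian, $P/A$ is nilpotent and minimax, and $G/P$ is polycyclic. If $V=A\otimes\mathbb Q$ is locally finite, then it is finite-dimensional.*

*Proof.* There is a finitely generated subgroup $L\le P$ such that:

- (a) the normal closure of $L$ in $G$ is $P$;
- (b) every element of $P$ has a positive power in $LA$;
- (c) $L$ maps onto every finite quotient of $P/A$.

Indeed, (S5) gives finitely many generators ensuring (a). Take a series of $P/A$ with cyclic or quasicyclic factors, and add a lift of a generator of each cyclic factor. Induction along the series gives (b), by (S3). It also gives (c), because quasicyclic groups have no non-trivial finite quotients. Every conjugate of $L$ also satisfies (a)–(c).

Let $S$ be a finite generating set of $G$, and put
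$$M=\langle L,\ L^s : s\in S\rangle.$$
Then $M$ is finitely generated and $M/(M\cap A)$ is nilpotent. By (S5) and local finiteness, $M\cap A$ lies in a finite-dimensional submodule of $V$. Factor out that submodule, so that $M\cap A=1$. We show that now $V=0$.

By (b) and $M\cap A=1$, every element of $M$ has a positive power in $L$, and likewise in each $L^s$. The set
$$R=\{x\in P : x^n\in L\text{ for some }n\ge1\}$$
therefore contains $M$ and satisfies $R^s=R$ for all $s\in S$. So $R$ is invariant under conjugation by $G$.

In particular, for $x\in L$ and $a\in A$ there is $n\ge1$ with $(x^n)^a\in L$, and then
$$[x^n,a]\in L\cap A=1.$$
Together with (b), this shows that $P$ acts as a periodic group, hence as a finite group, on each finite-dimensional submodule of $V$.

Suppose that $V\ne0$. Choose a non-zero finite-dimensional submodule $W$ and put $N=C_P(W)$. Then $N$ is normal in $G$, contains $A$, and has finite index in $P$. Factor out $[V,N]$. By (M) we still have $A\ne1$. We also still have (a)–(c) and $M\cap A=1$, so the set $R$, formed in the new group, is again invariant and contains $M$.

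Now $A$ is central in $N$, so $N$ is nilpotent. By (S3), $I=R\cap N$ is a subgroup, and it is normal in $G$. By (c),
$$M=L(M\cap N)=L^s(M\cap N)\qquad(s\in S).$$
Since $M\cap N\le I$, it follows that $LI=MI=(LI)^s$. Thus $LI\lhd G$, and (a) gives $LI=P$. Hence
$$A\le N=(L\cap N)I=I.$$
Every element of $A$ therefore has a positive power in $L\cap A=1$. This is impossible, because $A$ is non-trivial and torsion-free. ∎

## 4. Proof of Theorem 1

Put $V=F\otimes\mathbb Q$, and define $K$ by $K/F=\tau(G/F)$.

**Step 1. $V$ is locally finite.** Let $a\in F$ and $t\in G$. Proper quotients of the Laurent polynomial ring over $\mathbb Q$ are finite-dimensional. So either the conjugates $a^{t^n}$, $n\in\mathbb Z$, span a finite-dimensional space, or they are linearly independent. In the second case $\langle a,t\rangle\cong\mathbb Z\wr\mathbb Z$, which is excluded. Theorem 2 now applies.

**Step 2. If $H\lhd G$ has finite index in $K$, then $\dim V^H<\infty$.** Replacing $H$ by $HF$, assume that $F\le H$. For this step only, factor out $[V,H]$. By (M), this replaces $V$ by a copy of $V^H$.

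Now $F$ is central in $H$, and $H/F$ is locally finite. Applying (S4) to the finitely generated subgroups of $H$ shows that $H'$ is periodic. So the elements of finite order in $H$ form a subgroup $T\lhd G$, and $H/T$ is torsion-free abelian. The group $F$ embeds in $H/T$ with periodic quotient, whence $(H/T)\otimes\mathbb Q\cong V$.

By (S1), there is a nilpotent normal subgroup $P_0/K$ of $G/K$ with $G/P_0$ polycyclic. Let $P$ be the centralizer in $P_0$ of the finite group $K/H$. Then $P/H$ is nilpotent and minimax, and $G/P$ is polycyclic. Apply Proposition 3 to the subgroups $H/T\le P/T$ of $G/T$.

**Step 3. The decomposition.** As $V$ is countable, it is the union of a chain $U_0\le U_1\le\cdots$ of finite-dimensional submodules. By (S2), the normal subgroups $K_n=C_K(U_n)$ have finite index in $K$. By Step 2,
$$V^{K_0}\le V^{K_1}\le\cdots$$
is also a chain of finite-dimensional submodules with union $V$. By (M), each term has a $G$-invariant complement in the next. Since $\dim V=\infty$, discarding zero summands gives
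$$V=\bigoplus_{j\in\mathbb N}V_j$$
with each $V_j$ a non-zero finite-dimensional submodule.

Put $A_j=F\cap V_j$ and $A=\bigoplus_jA_j$. Then $A_j\otimes\mathbb Q=V_j$, and (1)–(3) hold. The group $F/A$ is periodic, so $K/A$ is periodic and soluble, which gives (4). Parts (5), (6) and (7) follow from (S1), (S2) and Step 2 respectively.

**Step 4. Part (8).** Let $m$ be the bound in (S2) for dimensions at most $r$. Let $J$ be the intersection of all subgroups of index at most $m$ in $G$. It is normal, and it has finite index because $G$ is finitely generated.

On an irreducible $\mathbb QG$-module of dimension at most $r$, the group $J$ is triangularizable over $\mathbb C$. So $J'$ has a non-zero fixed vector over $\mathbb C$, hence over $\mathbb Q$. Being normal, $J'$ acts trivially.

Put $H=K\cap J'F$. Then $K/H$ is a periodic subgroup of the polycyclic group $G/J'F$, so it is finite. If $V_j$ has a composition factor of dimension at most $r$, then $H$ acts trivially on that factor, and $V_j^H\ne0$ by Maschke's theorem. The number of such $j$ is at most $\dim V^H$, which is finite by Step 2. ∎

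## 5. Proof of Theorem 2

We generalize the statement so that induction on derived length applies.

A *closure system* on a set $X$ is a family of subsets, called *closed*, that contains $X$ and is stable under intersections and directed unions. Write $\overline Z$ for the smallest closed set containing $Z$. Call a subset *small* if it lies in the closure of a finite set. Finite unions and closures of small sets are small.

**Lemma 4.** *Let a finitely generated soluble group $G$ act on $X$, preserving a closure system. Suppose that*

- (C1) *$x\langle t\rangle$ is small for all $x\in X$ and $t\in G$;*
- (C2) *$X$ is the closure of a finite union of $G$-orbits.*

*Then $X$ is small.*

Theorem 2 follows by taking $X$ to be a cyclic submodule and the closed sets to be its linear subspaces. When every subset is closed, the lemma is a case of a theorem of Passman [P]. The double use of induction below is modelled on the familiar argument for that case.

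*Proof.* By (C1), if $Z$ is small then so is $Z\langle t\rangle$.

We induct on the derived length, the case $G=1$ being (C2). Let $D$ be the last non-trivial term of the derived series. We apply the induction hypothesis to two actions of $G/D$.

**The first action.** The $D$-invariant closed sets define a closure system on the orbit set $X/D$. It satisfies (C1) and (C2) for $G/D$. By induction, $X=\overline{ED}$ for some finite set $E$.

Thus $X$ is the directed union of the sets $\overline{EB}$, where $B$ ranges over the finitely generated subgroups of $D$. Every small set lies in one of them. Each of them is small, because $B$ is a product of finitely many cyclic groups. It suffices to show that one of them is $D$-invariant, since it then equals $X$.

For a subgroup $B\le D$, define an equivalence relation on $G$ by
$$g\sim_Bh\iff\overline{EgB}=\overline{EhB}.$$
Equivalently, $Eg\subseteq\overline{EhB}$ and $Eh\subseteq\overline{EgB}$. These relations have three properties.

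- (R1) A relation $g\sim_Bh$ persists when $B$ is enlarged. If it holds for a directed union of subgroups, it holds for one of them, because $E$ is finite.
- (R2) For $u\in G$, we have $g\sim_Bh$ if and only if $gu\sim_{B^u}hu$.
- (R3) Any $g,h$ satisfy $g\sim_Bh$ for some finitely generated $B$. This follows from (R1), because $\overline{EgD}=\overline{ED}\,g=X$ for all $g$.

**The second action.** Let $G/D$ act on the disjoint union
$$X^*=(G/D)\sqcup D,$$
by right multiplication on the first part and by conjugation on the second. Write subsets of $X^*$ as pairs. Declare $(Y,B)$ closed if $B$ is a subgroup of $D$ and, whenever $gD\in Y$, $h\in G$ and $d\in D$,
$$g\sim_Bh\ \Rightarrow\ hD\in Y,\qquad\qquad g\sim_Bgd\ \Rightarrow\ d\in B.\tag{$*$}$$
This is a closure system by (R1), and it is invariant by (R2). Since $D$ is abelian, (R2) also shows that it is enough to check $(*)$ for one representative $g$ of each coset in $Y$.

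Let $o$ be the identity of $G/D$. For any subgroup $B\le D$, the closure of $(\{o\},B)$ contains every coset $hD$ with $1\sim_Bh$, and every $d\in D$ with $1\sim_Bd$. We use this to check the hypotheses for $X^*$.

*Condition (C1) on $D$.* Let $d\in D$ and $t\in G$. The set $E\langle t\rangle\langle d\rangle\langle t\rangle$ is small in $X$, so it lies in $\overline{EB}$ for some finitely generated $B$. For each $e=d^{t^n}$ we then have $Ee^{\pm1}\subseteq\overline{EB}$, which says that $1\sim_Be$. So the $\langle t\rangle$-orbit of $d$ lies in the closure of $(\{o\},B)$, which is small.

*Condition (C1) on $G/D$.* By (R3), choose a finitely generated $B$ with $1\sim_Bt$. Put $B_1=\langle B^{t^n}:n\in\mathbb Z\rangle$. By the preceding paragraph, $(\{o\},B_1)$ is small. By (R2), $t^n\sim_{B_1}t^{n+1}$ for all $n$. Hence $o\langle t\rangle$ is small. A general orbit $(gD)\langle t\rangle$ is a translate of $o\langle gtg^{-1}\rangle$, so it is small too.

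*Condition (C2).* Choose a finitely generated $B$ with $1\sim_Bs$ for all $s$ in a finite generating set of $G$. Let $B_2$ be its normal closure in $G$. By (R2), $g\sim_{B_2}sg$ for all $g$ and all such $s$, so all elements of $G$ are equivalent under $\sim_{B_2}$. Hence the closure of $(\{o\},B_2)$ is $X^*$. Since $B_2$ is generated by finitely many $G$-orbits, (C2) follows.

**Conclusion.** By induction, $X^*$ is the closure of a pair $(\{g_1D,\dots,g_nD\},B_0)$ with $B_0$ finitely generated. By (R3), we may enlarge $B_0$ so that $g_i\sim_{B_0}1$ for all $i$. Put
$$C=\overline{EB_0},\qquad B=\{d\in D:Cd=C\},\qquad Y=\{gD:g\sim_B1\}.$$
Then $B_0\le B$ and $\overline{EB}=C$.

The pair $(Y,B)$ is closed. To see this, take a representative $g\sim_B1$. The first implication in $(*)$ holds by transitivity. The second holds because $g\sim_Bgd$ means $C=Cd$.

This closed pair contains all the $g_iD$ and $B_0$, so it is $X^*$. Thus $B=D$, and $C$ is $D$-invariant, as required. ∎

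This completes the proofs of Theorems 1 and 2.

## 6. Theorem A of Jacoboni and Kropholler

The following deduction is essentially that of [JK].

**Corollary 5** ([JK, Theorem A]). *Every finitely generated soluble group $\Gamma$ with $h(\Gamma)=\infty$ has a quotient $G$ such that:*

1. *the Fitting subgroup $F$ of $G$ is torsion-free abelian of infinite rank, is self-centralizing, and meets every non-trivial normal subgroup non-trivially;*
2. *$h(G/F)<\infty$;*
3. *$\tau(G)=1$;*
4. *each $N\lhd G$ is abelian-by-periodic or satisfies $h(G/N)<\infty$.*

*If $\Gamma$ has no section $\mathbb Z\wr\mathbb Z$, then every such $G$ is residually finite.*

*Proof.* Consider pairs $(G,A)$, where $G$ is a quotient of $\Gamma$ with $h(G)=\infty$, and $A\lhd G$ is abelian with $h(G/A)<\infty$. The derived series provides such a pair. Choose one with $h(G/A)$ minimal, and pass to $G/\tau(G)$ to obtain (3).

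If $h(G/N)=\infty$, comparison with the pair $(G/N,AN/N)$ shows that $AN/A$ is periodic. This proves (4).

Let $N\ge A$ be nilpotent and normal. It is torsion-free by (3). Its lower central factors are images of tensor powers of $N/N'$, so $h(N/N')=\infty$. Comparison with $(G/N',N/N')$ shows that $N/A$ is periodic. Any two elements of $N$ therefore have commuting positive powers. Roots are unique in torsion-free nilpotent groups, so $N$ is abelian.

By Fitting's theorem, $F$ is the directed union of these subgroups $N$. So it is torsion-free abelian and contains $A$. This gives (2) and the first assertion of (1). The rest of (1) holds for the Fitting subgroup of every soluble group.

Finally, let $G$ satisfy (1)–(4) and have no section $\mathbb Z\wr\mathbb Z$. Take the decomposition $F\otimes\mathbb Q=\bigoplus_j V_j$ from §4, and define
$$F_j=F\cap\bigoplus_{i\ne j}V_i,\qquad T_j/F_j=\tau(G/F_j).$$
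Since $h(G/F_j)<\infty$, the group $G/T_j$ is residually finite by (S1). Since $F/F_j$ is torsion-free, $T_j\cap F=F_j$. Hence $\bigcap_jT_j$ meets $F$ trivially, and is trivial by (1). So $G$ is residually finite. ∎
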